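\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Log Fano manifolds of large index or pseudoindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

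\begin{document}

\begin{abstract}
Let $(X,D)$ be an $n$-dimensional log Fano manifold of Picard number $\rho$,
index $r$ and pseudoindex $\iota$, whose boundary has $k\geq 1$ components.
K.~Fujita classified these pairs for $r,\rho\geq 2$ and $n\leq 2r$.
We classify them for $n\leq 2r+1$, and for $n\leq 2r+k$ when $r\geq 3$.
For $\iota\geq 2$ and arbitrary $\rho$ and $k$, we also classify the pairs
with $n\leq\rho(\iota-1)+k+1$.
\end{abstract}
\maketitle

\section{Introduction}

A Fano manifold whose Picard number and index are large compared with its
dimension is very special. The $n$-dimensional Fano manifolds with Picard
number $\rho\geq 2$ and index $r\geq n/2$ were classified by Wi\'sniewski and
others (see \cite{W3}). The generalized Mukai conjecture
$\rho(\iota-1)\leq n$, where $\iota$ is the pseudoindex, is proved in a
recent preprint of OpenAI \cite{OAI}. Building on it, D.~Li \cite{Li}
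obtained the list for $\rho(\iota-1)=n-1$ which K.~Fujita \cite{F3} had
conjectured.

A \emph{log Fano manifold} is a pair $(X,D)$ of a smooth projective variety
and a reduced simple normal crossing (snc) divisor such that $A=-(K_X+D)$ is
ample. Its \emph{index} is the largest integer dividing $A$ in $\Pic(X)$, and
its \emph{pseudoindex} is the least degree of $A$ on a rational curve. Maeda
\cite{Mae} classified such pairs up to dimension three. For $D\neq 0$,
$\rho(X)\geq 2$ and $r\geq 2$, the main theorem of Fujita \cite{F1}
classifies those of dimension $2r$; he also treats dimension at most
$2\iota-1$. In \cite{F2} he showed that the generalized Mukai conjecture
implies $n\geq\rho(\iota-1)+1$ and determines the case of equality. Loginov
and Moraga \cite{LM} proved that $X$ is a generalized Bott tower when $D$ has
$n$ components.

We extend Fujita's main theorem to the next dimension, to the pseudoindex,
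and to all Picard numbers. Let $k$ be the number of components of $D$. Their
intersection $Z$ is a Fano manifold of dimension $n-k$. The main idea is to
recover $X$ from the equations of $Z$. If $\iota\geq 2$, sections of line
bundles of $X$ extend from $Z$ to $X$ (Proposition \ref{extend}), and
$\Pic(X)$ is a saturated subgroup of $\Pic(Z)$, equal to it when
$\iota\geq 3$ (Theorem \ref{pic}). So the Cox ring of $X$ arises from a
section ring of $Z$ by adding $k$ variables. Smoothness of $X$ then restricts
the degrees of these variables. We call the resulting pairs \emph{extensions}
of a \emph{core} $Z$ (Definition \ref{extension}).

Section \ref{prelim} contains the comparison of $X$ with $Z$. The injectivity
of $\Pic(X)\to\Pic(Z)$, and the use of a minimal model program in this
problem, are due to Fujita \cite{F2}, who followed Casagrande. Our extension
argument is modelled on that of de Fernex and Hacon \cite{dFH} for families
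of Fano varieties, and for the Picard group we use Grothendieck's method of
formal neighbourhoods. For Lefschetz theorems on Cox rings under hypotheses
on the irrelevant ideal, see \cite{Ha,Jow,AL}.

In Section \ref{examples} we construct the examples and decide which of them
exist. The following results are stated in Section \ref{theorems} and proved
in Section \ref{proofs}.

\begin{thm}[= Theorem \ref{mukai}]\label{intro1}
Let $(X,D)$ be an $n$-dimensional log Fano manifold of pseudoindex
$\iota\geq 2$ with $k\geq 1$ boundary components. Then
$n\geq\rho(X)(\iota-1)+k$. Moreover $n\leq\rho(X)(\iota-1)+k+1$ if and only
if $(X,D)$ is an extension of a core in Table \ref{tabA}.
\end{thm}

\begin{thm}[= Main Theorem \ref{main}]\label{intro2}
Let $(X,D)$ be an $n$-dimensional log Fano manifold of index $r\geq 2$ with
$\rho(X)\geq 2$ and $k\geq 1$ boundary components. Assume that $n\leq 2r+1$,
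or that $r\geq 3$ and $n\leq 2r+k$. Then $(X,D)$ is an extension of a core in
Table \ref{tabA} or Table \ref{tabB}, or one of the fivefolds in Example
\ref{sporadic}.
\end{thm}

Each of the two contains Fujita's main theorem (Remark \ref{explicit}). As a
consequence, the pairs with $D\neq 0$, $n\geq 5$ and index $n-3$ are
classified (Corollary \ref{coindex}); \cite{F1} reaches index $n-2$. Theorem
\ref{intro1} relies on the preprints \cite{OAI,Li}. The Fano manifolds needed
for Theorem \ref{intro2} are covered by the older classification. We do not
treat the case $r=\rho(X)=2$, $k\geq 2$, $n=k+4$.

\medskip
\noindent\textbf{Notation and terminology.}
We work over $\C$ and follow \cite{KM} for the minimal model program (MMP).
Projective bundles are in the sense of Grothendieck. As in \cite{F1},
$\pr[V;a_0,\dots,a_t]=\pr_V(\bigoplus\sO(a_i))$, and exponents denote
repetition. We write $Q^n$ for a smooth quadric and $V_d$ for a del Pezzo
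manifold of degree $d$.

\section{Preliminaries}\label{prelim}

\subsection{Strata}

Let $(X,D)$ be a log Fano manifold with components $D_1,\dots,D_k$ of $D$,
defined by sections $s_1,\dots,s_k$. For $I\subset\{1,\dots,k\}$ put
$D_I=\sum_{a\in I}D_a$ and $W_I=\bigcap_{a\in I}D_a$, with $W_\emptyset=X$.
We call the $W_I$ \emph{strata}. They are nonempty and irreducible by
\cite[Theorem 2.20]{F1}. Each stratum, with the boundary cut out by the other
components, is a log Fano manifold whose anti-log-canonical class is the
restriction of $A$. In particular the minimal stratum $Z$ is a Fano manifold
with $-K_Z=A|_Z$. If $\iota\geq 2$ then $\dim Z>0$, since $A$ has degree one
on a stratum $(\pr^1,\text{point})$. The variety $X$ is of Fano type, and
$\Pic(X)$ is free of finite rank.

\subsection{Running the minimal model program}\label{mmp}

Here $D=0$ is allowed. For a divisor $L$ on $X$ we run the $L$-MMP with
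scaling of $A$ \cite[Corollaries 1.3.2, 1.4.2]{BCHM}:
\[
X=X^0\dashrightarrow X^1\dashrightarrow\dots\dashrightarrow X^m .
\]
A superscript $j$ denotes the strict transform on $X^j$. Let $t_j\in\Q$ be
the least $t\geq 0$ such that $L^j+tA^j$ is nef, and put $t_{-1}=\infty$.
Then $L^j+tA^j$ is nef for $t_j\leq t\leq t_{j-1}$. If $t_j>0$, the next step
is given by the contraction $\pi_j$ of a ray $R^j$ with $L^j\cdot R^j<0$ and
$(L^j+t_jA^j)\cdot R^j=0$. At the end either $t_m=0$, or $\pi_m$ is of fiber
type. Since $A^j\cdot R^j>0$, this is a $(K_X+D)$-MMP. So $(X^j,D^j)$ is
$\Q$-factorial and dlt, and $X^j$ is terminal if $D=0$. The sheaf of any Weil
divisor on $X^j$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}.

Put $U^0=X$ and $U^{j+1}=U^j\setminus\Exc(\pi_j)$. We regard $U^j$ as an open
subset of both $X$ and $X^j$, and put $B^j=X^j\setminus U^j$. Let
$p\colon\tilde X\to X$, $q\colon\tilde X\to X^j$ be a common resolution which
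is an isomorphism over $U^j$. By \cite[Lemmas 3.38, 3.39]{KM}, a divisor with
center in $B^j$ has strictly larger log discrepancy for $(X^j,D^j)$ than for
$(X,D)$, and
\begin{equation}\label{neg}
p^*(K_X+D)=q^*(K_{X^j}+D^j)+E,\quad E\geq 0,\quad
\operatorname{Supp}E=q^{-1}(B^j).
\end{equation}
Hence $A\cdot C\leq A^j\cdot C^j$ for every curve $C$ meeting $U^j$.
Similarly $p^*(L+tA)-q^*(L^j+tA^j)$ is effective and $q$-exceptional for
$t\leq t_{j-1}$. In particular $H^0(X,L)=H^0(X^j,L^j)$.

\begin{lemma}\label{vanish}
If $t_m=0$, then $H^i(X^m,L^m-D_I^m)=0$ for all $i>0$ and all $I$.
\end{lemma}

\begin{proof}
For small rational $\varepsilon,\eta>0$ take a general effective
$\Gamma\sim_\Q(1-\varepsilon)A+\eta(D-D_I)$ with small coefficients, and put
$\Delta=(1-\eta)(D-D_I)+\Gamma$. Since
$K_X+D_I+\Delta\sim_\Q-\varepsilon A$, the pair $(X^m,D_I^m+\Delta^m)$ is
dlt. So $(X^m,\Delta^m)$ is klt. The divisor
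$L^m-D_I^m-(K_{X^m}+\Delta^m)\sim_\Q L^m+\varepsilon A^m$ is nef and big, and
Kawamata--Viehweg vanishing applies.
\end{proof}

\subsection{Extension of sections}

We use Kawamata's bound \cite[Theorem 1]{Ka1}. Let $(W,\Theta)$ be klt, let
$f$ be a projective morphism from $W$ with $-(K_W+\Theta)$ $f$-ample, and let
$G$ be a component of the locus where $f$ is not quasi-finite. Then $G$ is
covered by $f$-contracted rational curves $C$ with
$-(K_W+\Theta)\cdot C\leq 2(\dim G-\dim f(G))$.

\begin{proposition}\label{extend}
If $\iota\geq 2$, then $H^0(X,L)\to H^0(Z,L)$ is surjective for every
$L\in\Pic(X)$.
\end{proposition}

\begin{proof}
Take $0\neq\sigma\in H^0(Z,L)$ and run the $L$-MMP.

\emph{Step 1. If $Z$ meets $U^j$, then $Z^j\cap B^j$ has codimension at least
two in $Z^j$.} The lc center $Z^j$ is normal, and
$(K_{X^j}+D^j)|_{Z^j}=K_{Z^j}+\Theta$ with $\Theta\geq 0$
\cite[4.16--4.19]{Ko2}. Restrict \eqref{neg} to the strict transform of $Z$.
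A prime divisor of $Z^j$ contained in $B^j$ has log discrepancy at most one
for $(Z^j,\Theta)$, hence less than one for $Z$. This is impossible, as $Z$
is smooth.

\emph{Step 2. If $Z$ meets $U^j$ and $t_j>0$, then
$Z^j\not\subset\Exc(\pi_j)$.} By Step 1, a power of $\sigma$ gives a nonzero
section of a multiple of $L^j|_{Z^j}$. As $L^j\cdot R^j<0$, the morphism
$\pi_j|_{Z^j}$ is generically finite. Suppose that $Z^j\subset\Exc(\pi_j)$.
Let $W=W_I\neq Z$ be a minimal stratum such that $f=\pi_j|_{W^j}$ is not
quasi-finite at the generic point of $Z^j$. At a general point $z\in Z^j$ the
fiber of $f$ has positive dimension, and for each $b\notin I$ the point $z$
is isolated in its intersection with $D_b^j$. So the fiber has dimension one
at $z$, and $D_b^j\cdot R^j>0$ for all $b\notin I$.

Now $W^j$ is a minimal lc center of the dlt pair $(X^j,D_I^j)$, or
$I=\emptyset$. Adjunction gives a klt pair $(W^j,\Theta')$ for which
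\[
-(K_{W^j}+\Theta')=\Bigl(A^j+\sum_{b\notin I}D_b^j\Bigr)\Big|_{W^j}
\]
is $f$-ample. Apply Kawamata's bound to a component $G\supset Z^j$. Since
$\dim G-\dim f(G)\leq 1$, it is covered by rational curves $C^j$ with
$A^j\cdot C^j<2$. One of them meets $U^j$, so $X$ contains a rational curve
$C$ with $A\cdot C<2$. This is a contradiction.

\emph{Step 3.} By Step 2, $Z$ meets $U^m$ and $t_m=0$. Every component of
$\bigcap_aD_a^m$ is an lc center \cite[4.16]{Ko2}, so it is not contained in
$B^m$. Thus $\bigcap_aD_a^m=Z^m$ as sets. The Koszul complex of
$s_1,\dots,s_k$,
\[
0\to\sO(L^m-D^m)\to\dots\to\bigoplus_a\sO(L^m-D_a^m)\to\sO(L^m),
\]
has length $k$ and consists of maximal Cohen--Macaulay sheaves. It is exact
off $Z^m$, which has codimension $k$. By the acyclicity lemma of Peskine and
Szpiro it resolves its cokernel $\mathcal{Q}$. By Step 1, $\mathcal{Q}$ has
depth at least two at each point of $Z^m\cap B^m$. Hence
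$H^0(\mathcal{Q})=H^0(Z\cap U^m,L)$, which contains $\sigma$. By Lemma
\ref{vanish}, the map from $H^0(X,L)=H^0(X^m,L^m)$ to $H^0(\mathcal{Q})$ is
surjective.
\end{proof}

Let $\sI$ be the ideal of $Z$, let $Z_t$ be the subscheme defined by
$\sI^{t+1}$, and let $\hat X$ be the formal completion along $Z$. Writing
$\bm D=\sum m_aD_a$ for $\bm\in\Z_{\geq 0}^k$, we have
\begin{equation}\label{graded}
\sI^t/\sI^{t+1}=\bigoplus_{|\bm|=t}s^{\bm}\,\sO_Z(-\bm D).
\end{equation}
Put
\[
R=\bigoplus_{L\in\Pic(X)}H^0(X,L),\qquad S=\bigoplus_{L\in\Pic(X)}H^0(Z,L).
\]

\begin{corollary}\label{cox}
If $\iota\geq 2$, then $R$ is free over $\C[s_1,\dots,s_k]$ and
$R/(s_1,\dots,s_k)=S$. Moreover $H^0(\hat X,L)=H^0(X,L)$ for all
$L\in\Pic(X)$.
\end{corollary}

\begin{proof}
Choose a graded linear section of $R\to S$. It defines a map
$S\otimes\C[s]\to R$. Filter $R$ by the order of vanishing along $Z$. By
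\eqref{graded}, the map is bijective on the associated graded spaces. The
filtrations are finite in each degree, because $L-\bm D$ has no section on
$X$, hence none on $Z$, for $|\bm|\gg 0$. So the map is bijective. The same
argument applies to $\hat X$.
\end{proof}

\subsection{Cohomology of line bundles on Fano manifolds}

In this subsection $i\in\{1,2\}$, and $Z$ is any Fano manifold of pseudoindex
at least $i+1$. We apply Section \ref{mmp} to $(Z,0)$.

\begin{lemma}\label{codim}
For every $j$, the set $B^j$ has codimension at least $i+2$ in $Z^j$.
\end{lemma}

\begin{proof}
Suppose that $B^j$ has a component $B$ of codimension $c\leq i+1$; note that
$c\geq 2$. Let $G$ be a divisor with center $B$, and let $a<a'$ be its log
discrepancies for $Z$ and for $Z^j$. Suppose that, over a neighbourhood of
the generic point of $B$, we have a projective birational morphism
$\mu\colon V\to Z^j$ with $V$ $\Q$-factorial, whose only exceptional divisor
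is $G$. We may assume $q=\mu\circ g$ there. In \eqref{neg}, $-E$ is $q$-nef
and $g_*E=(a'-a)G$. By the negativity lemma, $E-(a'-a)g^*G$ is effective and
$g$-exceptional. So if $C$ is a $\mu$-contracted curve through a general
point of $G$, its strict transform satisfies
\begin{equation}\label{degree}
-p^*K_Z\cdot\tilde C=-E\cdot\tilde C\leq(a'-a)(-G\cdot C).
\end{equation}

Assume that $Z^j$ is smooth at the generic point of $B$. Let $\mu$ be the
blowing up of $B$, so that $a'=c$, and let $C$ be a general line in a general
fiber $\pr^{c-1}$. The center of $G$ on $Z$ has codimension at most
$a\leq c-1$. So the general fibers of $G\dashrightarrow Z$ have dimension at
most $c-2$, and $p(\tilde C)$ is a curve. It is rational, of anticanonical
degree at most $c-1\leq i$ by \eqref{degree}. This is a contradiction.

Otherwise $c=3$ and $i=2$, since $Z^j$ is terminal. Over every singular
terminal threefold point there is a divisor of discrepancy at most one
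\cite{Ka2,Mar}. Cutting by general hyperplanes, we find $G$ with $a'\leq 2$.
Then $a=1$, so $G$ is a divisor on $Z$. For a general $\Theta\sim_\Q-K_Z$
with small coefficients, $(Z^j,\Theta^j)$ is klt and $G$ has log discrepancy
one for it. Hence $\mu$ exists by \cite[Corollary 1.4.3]{BCHM}, and $-G$ is
$\mu$-ample. Let $F$ be a component of a general fiber of the normalization
of $G$ over $B$. It is a normal surface, and by adjunction
$K_F+\Delta\equiv a'G|_F$ with $\Delta\geq 0$. Take a general very ample
curve $\Gamma\subset F$. By the Miyaoka--Mori theorem \cite[II.5.8]{Ko1},
through each point of $\Gamma$ there is a rational curve $C\subset F$ with
\[
-G\cdot C\leq 4\,\frac{-G\cdot\Gamma}{-K_F\cdot\Gamma}\leq\frac4{a'}.
\]
By \eqref{degree}, $Z$ contains a rational curve of degree at most
$4(a'-1)/a'\leq 2$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{duality}
Let $\pi\colon V\to Y$ be a contraction of a projective $\Q$-factorial klt
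variety, and let $M$ be a Weil divisor with $-M$ $\pi$-nef and $\pi$-big. For
a closed set $G\subset Y$ we have $H^l_{\pi^{-1}(G)}(V,M)=0$ for
$l<\dim V-\dim G$.
\end{lemma}

\begin{proof}
The sheaf $\sO(K_V-M)$ is Cohen--Macaulay with dual $\sO(M)$, and it has no
higher direct images. With $\sF=\pi_*\sO(K_V-M)$, Grothendieck duality gives
$R\pi_*\sO(M)=R\mathcal{H}om(\sF,\omega_Y^\bullet)[-\dim V]$. The local
cohomology of $\omega_Y^\bullet$ along $G$ lies in degrees $\geq-\dim G$.
\end{proof}

\begin{proposition}\label{detect}
Let $M\in\Pic(Z)$ satisfy $H^i(Z,M)\neq 0$. Then there are a rational number
$\tau>0$ and a nonzero section $v$ of a positive multiple of $M-\tau K_Z$
such that $Z^\circ=\{v\neq 0\}$ has the following properties.
\begin{enumerate}
\item There is a smooth proper morphism from $Z^\circ$ to a smooth affine
variety, with fibers $\pr^i$.
\item Every line bundle on $Z$ which is trivial on the fibers is trivial on
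$Z^\circ$.
\item The map $H^i(Z,M)\to H^i(Z^\circ,M)$ is injective.
\end{enumerate}
In particular, if $Z$ has pseudoindex at least three, then $H^1(Z,M)=0$ for
all $M$.
\end{proposition}

\begin{proof}
Run the $M$-MMP. For a birational step put $V=Z^j\setminus\Exc(\pi_j)$. Its
complement in $Z^{j+1}$ has codimension at least $i+2$ by Lemma \ref{codim},
and hence so does $\pi_j(\Exc(\pi_j))$. Lemma \ref{duality} and the
Cohen--Macaulay property give
\[
H^i(Z^j,M^j)\hookrightarrow H^i(V,M^j)=H^i(Z^{j+1},M^{j+1}).
\]
So these groups are nonzero, and $\tau:=t_m>0$ by Lemma \ref{vanish}.

Take the least $j$ with $t_j=\tau$. The divisor $M^j-\tau K_{Z^j}$ is
semiample and not big, so it defines a contraction $\pi\colon Z^j\to Y$ of
relative dimension $d>0$. For small $\varepsilon>0$ the divisor
$M^j-(\tau+\varepsilon)K_{Z^j}$ is nef and big. Therefore $-M^j$ is $\pi$-nef
and $\pi$-big, and Lemma \ref{duality} with $G=Y$ gives $d\leq i$. By Lemma
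\ref{codim} a general fiber misses $B^j$. It is thus a Fano manifold of
dimension at most $i$ and pseudoindex at least $i+1$, so it is $\pr^i$.

Choose a dense open set of $Y\setminus\pi(B^j)$ over which (1) and (2) hold;
this is possible as $\Pic(Z)$ is finitely generated. Let $v^j$ be a nonzero
section of a multiple of $M^j-\tau K_{Z^j}$ which vanishes over the
complement of this set. The corresponding section $v$ on $Z$ satisfies
$p^*\operatorname{div}v\geq q^*\operatorname{div}v^j$. So $v$ vanishes on
$Z\setminus U^j$, and $Z^\circ=\{v^j\neq 0\}$. Lemma \ref{duality} gives (3).
The last assertion holds because for $i=1$ the fibers have degree two.
\end{proof}

\subsection{The Picard group of the minimal stratum}

\begin{thm}\label{pic}
Let $(X,D)$ be a log Fano manifold of pseudoindex $\iota\geq 2$. Then
$\Pic(X)\to\Pic(Z)$ is injective with torsion free cokernel. If
$\iota\geq 3$, it is an isomorphism.
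\end{thm}

Both bounds are sharp, as a conic in $\pr^2$ and a quadric in $\pr^3$ show.

\begin{proof}
If $L|_Z$ is trivial, then $L$ and $-L$ are effective by Proposition
\ref{extend}. This proves injectivity. Let $M\in\Pic(Z)$, and assume that
$\iota\geq 3$ or that $eM\in\Pic(X)$ for some $e>0$. We show that
$M\in\Pic(X)$. Adding a multiple of $A$, we may assume that $M$ is very
ample. Choose $L\in\Pic(X)$ with $L-M$ very ample on $Z$.

It suffices to extend $M$ to a line bundle $\sM$ on $\hat X$ such that all
sections of $M$ and of $L-M$ lift to $\hat X$. Indeed, take sections $u_l$
generating $\sM$, and a section $w$ of $\sO(L)\otimes\sM^{-1}$ with
$w|_Z\neq 0$. By Corollary \ref{cox} the $wu_l$ are sections of $L$ on $X$.
They generate a coherent sheaf $\sF\subset\sO_X(L)$ whose completion is
$w\sM\simeq\sM$. So $\sF$ is invertible near $Z$, and its double dual
restricts to $M$.

\smallskip
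\noindent\underline{The case $\iota\geq 3$.}
Suppose that $M$ has been extended to $\sM_{t-1}$ on $Z_{t-1}$. The
obstruction $o$ to extending it to $Z_t$ lies in
$\bigoplus_{|\bm|=t}H^2(Z,-\bm D)$. Fix a nonzero summand, and take
$Z^\circ$ for it as in Proposition \ref{detect}. By (1), every line bundle on
$Z^\circ$ has $H^1=0$, so $\Pic(Z_{t-1}^\circ)\to\Pic(Z^\circ)$ is injective.
By (2), it follows that $\sM_{t-1}^{\otimes 3}$ is isomorphic to a power of
$\sO(A)$ on $Z_{t-1}^\circ$. Hence $3o$ vanishes on $Z^\circ$, and by (3) the
chosen component of $o$ is zero. Thus $\sM$ exists. Sections lift because
every line bundle on $Z$ has $H^1=0$.

\smallskip
\noindent\underline{The case $eM\in\Pic(X)$.}
The sheaves $1+\sI\sO_{Z_t}$ are uniquely divisible. Taking $e$-th roots of
transition functions, we extend $M$ to $\sM$ so that $\sM^{\otimes e}$ comes
from $X$. We show that sections of $\sM$ lift from $Z_{t-1}$ to $Z_t$; the
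argument for $\sO(L)\otimes\sM^{-1}$ is the same. The obstruction lies in
$\bigoplus_{|\bm|=t}H^1(Z,M-\bm D)$. Fix a nonzero summand, and take $v$ and
$Z^\circ$ for it as in Proposition \ref{detect}. By (3), it suffices to lift
sections from $Z_{t-1}^\circ$ to $Z_t^\circ$.

After replacing $v$ by a power, it extends to a section of a line bundle on
$X$. Let $X^\circ$ be the locus where this section is nonzero. For
$L'\in\Pic(X)$, a section of $L'$ on $Z^\circ$ is a section on $Z$ divided by
a power of $v$. So it extends to $X^\circ$ by Proposition \ref{extend}. By
\eqref{graded} and induction,
\begin{equation}\label{local}
H^0(X^\circ,L')\to H^0(Z_l^\circ,L')\quad\text{is surjective for all }l.
\end{equation}

Let $f\simeq\pr^1$ be a fiber in $Z^\circ$. Then $A\cdot f=2$ and
$(M-\bm D)\cdot f=-2\tau<0$, so $b:=D_a\cdot f>0$ for some $a$. By
\eqref{local}, local coordinates of the base extend to $X^\circ$. In
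$\bigcap_{a'\neq a}D_{a'}$ they cut out a surface, smooth along $f$, on which
$f^2=b$. If $b\geq 2$, then $f$ moves with two points fixed, and bend and
break yields a rational curve of $A$-degree one in $X$. Hence $b=1$.

Put $\mathcal{N}=\sM(-(M\cdot f)D_a)$. It is trivial on $Z^\circ$ by (2), so
$\mathcal{N}^{\otimes e}$ is trivial on $Z_t^\circ$ by \eqref{local}. Units
lift by \eqref{local}, so the kernel of $\Pic(Z_t^\circ)\to\Pic(Z^\circ)$ is
$H^1(Z^\circ,1+\sI\sO_{Z_t})$, which is torsion free. Therefore
$\sM\simeq\sO((M\cdot f)D_a)$ on $Z_t^\circ$, and sections lift by
\eqref{local}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Cores}

A \emph{core} is a Fano manifold $Z$ from Table \ref{tabA} or \ref{tabB},
together with a lattice $\Lambda=\bigoplus\Z e_i\subset\Pic(Z)$ and a
presentation of the ring $\bigoplus_{L\in\Lambda}H^0(Z,L)$ by variables $x$
and homogeneous polynomials $f_1,\dots,f_c$ of the listed degrees. In Table
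\ref{tabA} we have $Z=Z'\times(\pr^{\iota-1})^h$ with $h\geq 0$. Each of the
$h$ factors adds a basis vector $e_i$ and $\iota$ variables of degree $e_i$.
We have $\Lambda=\Pic(Z)$, except in A2 with $\iota=2$.

\begin{table}[ht]
\caption{The cores $Z'\times(\pr^{\iota-1})^h$, $\iota\geq 2$}\label{tabA}
\small
\begin{tabular}{|c|l|l|l|}\hline
No. & $Z'$ & degrees of $x$ & degrees of $f$\\ \hline
A0 & $\pr^{\iota-1}$ & $(1)^\iota$ & \\
A1 & $\pr^\iota$ \ ($h\geq 1$) & $(1)^{\iota+1}$ & \\
A2 & $Q^\iota$ & $(1)^{\iota+2}$ & $(2)$\\
A3 & $\pr(T_{\pr^\iota})$ & $(1,0)^{\iota+1},(0,1)^{\iota+1}$ & $(1,1)$\\
A4 & $\pr[\pr^\iota;0^{\iota-1},1]$ &
 $(1,0)^{\iota+1},(0,1)^{\iota-1},(-1,1)$ & \\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The cores of dimension $2r$ and index $r\geq 2$}\label{tabB}
\footnotesize
\begin{tabular}{|c|l|l|l|}\hline
No. & $Z$ & degrees of $x$ & degrees of $f$\\ \hline
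B1 & $\pr^{r-1}\times V_3$ & $(1,0)^r,(0,1)^{r+3}$ & $(0,3)$\\
B2 & $\pr^{r-1}\times V_4$ & $(1,0)^r,(0,1)^{r+4}$ & $(0,2)^2$\\
B3 & $Q^r\times Q^r$ \ ($r\geq 3$) & $(1,0)^{r+2},(0,1)^{r+2}$ &
 $(2,0),(0,2)$\\
B4 & divisor in $\pr^r\times\pr^{r+1}$ & $(1,0)^{r+1},(0,1)^{r+2}$ & $(1,2)$\\
B5 & divisor in $\pr^r\times Q^{r+1}$ & $(1,0)^{r+1},(0,1)^{r+3}$ &
 $(1,1),(0,2)$\\
B6 & codimension $2$ in $\pr^{r+1}\times\pr^{r+1}$ &
 $(1,0)^{r+2},(0,1)^{r+2}$ & $(1,1)^2$\\
B7 & $\pr[Q^{r+1};0^{r-1},1]$ & $(1,0)^{r+3},(0,1)^{r-1},(-1,1)$ & $(2,0)$\\
B8 & $\Bl_{Q^{r-1}}Q^{2r}$ & $(1,0)^{r+1},(0,1)^{r+1},(-1,1)$ & $(0,2)$\\
B9 & $\Bl_{\pr^{r-1}}Q^{2r}$ & $(1,0)^{r+2},(0,1)^r,(-1,1)$ & $(1,1)$\\
B10 & $\pr[\pr^{r+1};0^{r-1},2]$ & $(1,0)^{r+2},(0,1)^{r-1},(-2,1)$ & \\
B11 & $\pr[\pr^{r+1};0^{r-2},1^2]$ \ ($r\geq 3$) &
 $(1,0)^{r+2},(0,1)^{r-2},(-1,1)^2$ & \\
B12 & $\pr^3\times\pr^1$ \ ($r=2$) & $(1,0)^4,(0,1)^2$ & \\ \hline
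B13 & $\pr^{r-1}\times V_1$ & $(1,0)^r,(0,1)^{r+1},(0,2),(0,3)$ & $(0,6)$\\
B14 & $\pr^{r-1}\times V_2$ & $(1,0)^r,(0,1)^{r+2},(0,2)$ & $(0,4)$\\
B15 & double cover of $\pr^r\times\pr^r$ & $(1,0)^{r+1},(0,1)^{r+1},(1,1)$ &
 $(2,2)$\\ \hline
B16 & $\pr^{r-1}\times V_5$ \ ($r\leq 5$) & $(1,0)^r,(0,1)^{r+5}$ &
 $(0,1)^{10}$\\
B17 & $\pr_{Q^{r+1}}(\mathcal{S}\oplus\sO^{\oplus r-2})$ \ ($r\leq 3$) &
 $(1,0)^{r+3},(0,1)^{r+2}$ & $(1,0)^6,(0,1)^4$\\ \hline
\end{tabular}
\end{table}

In B8 the center is a linear section of $Q^{2r}$. In B17, $\mathcal{S}$ is
the globally generated spinor bundle of rank two with determinant $\sO(1)$.
We call B13--B15 \emph{weighted}, B16 and B17 \emph{Pfaffian}, and all other
cores \emph{ordinary}. For a Pfaffian core, the $f_j$ are the ten entries of
a skew $5\times 5$ matrix, and the relations are its five $4\times 4$
Pfaffians; in B17 the entries of degree $(0,1)$ form the last row. For the
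other cores the $f_j$ are the relations themselves.

These are the usual equations of $Z$. Put
$T=\operatorname{Hom}(\Lambda,\C^*)$. In every row the equations define a
Cohen--Macaulay affine scheme which contains the $T$-torsor over $Z$ with
complement of codimension at least two. So they do present the section ring.
The class $A=-K_Z\in\Lambda$ is $(\iota+1,\iota,\dots,\iota)$ in A1 and
$(4,2)$ in B12. In the other rows it is $(\iota,\dots,\iota)$ or $(r,r)$.

\subsection{Extensions of cores}

A vector of $\Lambda$ is \emph{elementary of level $i$} if its $i$-th entry
is $1$ and its other entries are $\leq 0$. A family of elementary vectors is
\emph{triangular} if, for some numbering of the $e_i$, the members of level
$i$ have entry $0$ in all places $j>i$.

\begin{definition}\label{extension}
Given a core, choose:
\begin{itemize}
\item variables $s_1,\dots,s_l$ of elementary degrees which, together with
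the elementary degrees among those of $x$, form a triangular family;
\item homogeneous $F_j\in\C[x,s]$ with $F_j(x,0)=f_j$;
\item a subset $J\subset\{1,\dots,c\}$, empty unless the core is ordinary,
with $k:=l+|J|\geq 1$.
\end{itemize}
Let $P$ be the GIT quotient of $\Spec\C[x,s]$ by $T$ with respect to $A$. Put
\[
X=\{F_j=0\ (j\notin J)\}\subset P,\qquad
D=\sum_{a=1}^l\{s_a=0\}+\sum_{j\in J}\{F_j=0\}.
\]
For a Pfaffian core, $X$ is defined instead by the Pfaffians of the matrix
$(F_j)$. We call $(X,D)$ an \emph{extension} of the core if $X$ is smooth and
$D$ is snc.
\end{definition}

If the core is not weighted, a point is semistable exactly when it has a
nonzero coordinate of each level. Then $P$ is a generalized Bott tower, that
is, an iterated projectivization of sums of line bundles. The $e_i$ are base
point free on $P$, and $\sum e_i$ is ample. For a weighted core, $F_1$
contains a pure power of each non-elementary variable. So a semistable zero
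of $F_1$ has a nonzero coordinate of each level, or else, in B13, it has
nonzero coordinates of level $1$, of degree $(0,2)$ and of degree $(0,3)$. In
all cases $T$ acts freely over $X$.

\begin{proposition}\label{exist}
\begin{enumerate}
\item An extension is a log Fano manifold with $k$ boundary components,
minimal stratum $Z$ and $\rho(X)\geq\operatorname{rank}\Lambda$. It has
pseudoindex $\iota$ for Table \ref{tabA}, and index $r$ for Table \ref{tabB}.
\item Fix a row, the degrees of the $s_a$ and the set $J$. If the row is not
Pfaffian, then general $F_j$ define an extension. In \textup{B16}
$($resp.\ \textup{B17}$)$ an extension exists if and only if $e_2^{10}=0$
$($resp.\ $e_1^6e_2^4=0)$ in $H^*(P,\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By triangularity, $\C[x,s]$ has a positive $\Z$-grading coarsening the
given one. The coordinate ring of $X$ is Cohen--Macaulay, and the $k$
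equations of $D$ form a regular sequence in it whose quotient is a domain.
Hence $X$ and the $k$ summands of $D$ are irreducible. Adjunction gives
$-(K_X+D)=A$, which is ample. For Table \ref{tabA} the class
$A-\iota\sum e_i$ is nef, and for Table \ref{tabB} we have $A\in r\Lambda$.
Restricting to $Z$ gives the remaining claims.

(2) The degrees of the $F_j$ are base point free, so Bertini's theorem
applies on each toric stratum of $P$. In the Pfaffian rows it shows that a
general matrix gives an snc pair away from the points where the matrix
vanishes. At such a point $X$ is always singular. Ten sections without common
zero exist if and only if the product of their classes is zero, and then
general ones have no common zero.
\end{proof}

\begin{remark}\label{explicit}
Fujita's examples of dimension $2r$ \cite[Table 1]{F1} arise as follows. The
pairs with reducible $D$, and No.~6, are extensions of A0. Among the others,
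Nos.~2, 4, 5 come from A2, Nos.~7, 8 from A3, and Nos.~1, 9, 10 from A4.

For Table \ref{tabB} and $k=1$, so that $n=2r+1$, the possible classes of $D$
are exactly the following, where $m\geq 0$:
\begin{itemize}
\item $(-m,1)$; in B16 we need $r=2$, or $m=0$ and $r\leq 4$;
\item $(1,-m)$; in B7--B11 we need $m=0$, and in B17 we need $r=2$;
\item the degree of one of the $f_j$, in B1--B9.
\end{itemize}
For instance, B1 with the class $(-m,1)$ gives a fibration in cubics inside
$\pr[\pr^{r-1};0^{r+3},m]$.
\end{remark}

\subsection{Further examples of dimension five and index two}

\begin{example}\label{sporadic}
In (d) and (e), $\sE$ is $T_{\pr^2}$ or $\sO(1)\oplus\sO(2)$ on $\pr^2$, and
$\theta$ is the equation of the relative Segre quadric
$\pr^1\times\pr(\sE)\subset\pr(\sE\oplus\sE)$. We write $\xi$ for the
tautological class and $H$ for the pullback of a hyperplane.
\begin{enumerate}
\item[(a)] $X=\{g_2q_1=g_1q_2\}\subset\pr^1\times\pr^5$ is smooth and
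$D=\{q_1=q_2=0\}=\pr^1\times V_4$. Here the $q_j$ are quadrics, and $g_1,g_2$
are coprime binary forms of degree $m\geq 1$. General choices give a smooth
$X$, and $A=(2,2)$.
\item[(b)] $X$ is the blowing up of $\pr^5$ along $Q^3\subset\pr^4$, and $D$
is the exceptional divisor. Then $A=2(3H-D)$.
\item[(c)] $X=\pr[\pr^3;0^2,-1]$ and $D=\pr[\pr^3;0^2]$. Then $A=2(\xi+2H)$.
\item[(d)] $X=\pr(\sE\oplus\sE)$ and $D=\{\theta=0\}$. Then $A=2\xi$.
\item[(e)] $X=\{\theta+s^2g=0\}\subset\pr(\sE\oplus\sE\oplus\sO(m))$ and
$D=\{s=0\}$. Here $m\geq 2$, $s$ is the coordinate of the last summand, and
$g$ defines a smooth plane curve of degree $2m-3$. Then $A=2\xi$.
\end{enumerate}
In each case $A$ is ample, and $(X,D)$ has index two.
\end{example}

\section{Theorems}\label{theorems}

\subsection{Log Fano manifolds close to the Mukai bound}

We recall the result for $D=0$.

\begin{thm}[\cite{OAI}, {\cite[Theorem 1.2]{Li}}]\label{GM}
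Let $Z$ be a Fano manifold of Picard number $\rho$ and pseudoindex $\iota$.
Then $\dim Z\geq\rho(\iota-1)$, with equality only for
$(\pr^{\iota-1})^\rho$. If $\dim Z=\rho(\iota-1)+1$, then $Z$ is one of
\textup{A1--A4}, with $\iota\geq 3$ in \textup{A2}.
\end{thm}

For small Picard numbers see also the earlier papers \cite{F3,Wa}.

\begin{thm}\label{mukai}
Let $(X,D)$ be an $n$-dimensional log Fano manifold of Picard number $\rho$
and pseudoindex $\iota\geq 2$, with $k\geq 1$ boundary components. Then
$n\geq\rho(\iota-1)+k$, with equality exactly for the extensions of
\textup{A0}. We have $n\leq\rho(\iota-1)+k+1$ if and only if $(X,D)$ is an
extension of a core in Table \ref{tabA}.
\end{thm}

\subsection{Log Fano manifolds of dimension at most $2r+k$}

Next we recall the classification of Fano manifolds of middle index.

\begin{thm}[\cite{W1,PSW,W2,BW,Oc}, see \cite{W3}]\label{middle}
Let $Z$ be a Fano manifold of dimension $2r$ and index $r\geq 2$. If
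$\rho(Z)=2$, then $Z$ is in Table \ref{tabB}. If $\rho(Z)\geq 3$, then $Z$ is
$(\pr^2)^3$, $(\pr^1)^4$, or $\pr^1\times\pr(\sE)$ with $\sE$ as in Example
\ref{sporadic}.
\end{thm}

\begin{thm}[Main Theorem]\label{main}
Let $(X,D)$ be an $n$-dimensional log Fano manifold of index $r\geq 2$ with
$\rho(X)\geq 2$ and $k\geq 1$ boundary components. Assume that $n\leq 2r+k$.
\begin{enumerate}
\item If $n<2r+k$ or $\rho(X)\geq 3$, then $(X,D)$ is an extension of a core
in Table \ref{tabA}.
\item If $n=2r+k$, $\rho(X)=2$ and $r\geq 3$, then $(X,D)$ is an extension of
a core in Table \ref{tabB}.
\item If $n=5$, $\rho(X)=r=2$ and $k=1$, then $(X,D)$ is an extension of a
core in Table \ref{tabB} or a pair in Example \ref{sporadic}.
\end{enumerate}
\end{thm}

The three cases together cover all $n\leq 2r+1$.

\subsection{Classification of log Fano manifolds of coindex four}

\begin{corollary}\label{coindex}
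Let $(X,D)$ be a log Fano manifold of dimension $n\geq 5$ and index $n-3$,
with $D\neq 0$. If $\rho(X)\geq 2$, it is listed in Theorem \ref{main}. If
$\rho(X)=1$, then $X$ is $\pr^n$, $Q^n$, a del Pezzo manifold or a Mukai
manifold, and $D$ is an snc member of $|\sO(d)|$ with $d=4,3,2,1$
respectively.
\end{corollary}

\begin{proof}
We have $n=r+3\leq 2r+1$. If $\rho(X)=1$ and $D\in|\sO(d)|$, then $X$ is a
Fano manifold of index $n-3+d$.
\end{proof}

\section{Proofs of Theorem \ref{mukai} and Main Theorem \ref{main}}
\label{proofs}

\subsection{Recovering the pair from its core}

\begin{proposition}\label{recover}
Let $(X,D)$ be a log Fano manifold of pseudoindex at least two with
$k\geq 1$. Suppose that $(Z,\Pic(X))$ is a core. If it is \textup{B2},
\textup{B7} or \textup{B12} with $r=2$, assume that $k=1$. Then $(X,D)$ is an
extension of the core, except that in these three cases it may also be the
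pair \textup{(a)}, \textup{(b)} or \textup{(c)} of Example \ref{sporadic},
respectively.
\end{proposition}

\begin{proof}
The Cox ring $R$ is positively graded by $L\mapsto L\cdot A^{n-1}$. By
Corollary \ref{cox} and Nakayama's lemma, $R$ is generated by $s_1,\dots,s_k$
and lifts of the $x$, and its relations are lifts of those of $S$. For a
Pfaffian core, $R$ is Gorenstein of codimension three with the same graded
Betti numbers as $S$. So its relations are the Pfaffians of a homogeneous
skew matrix, by the Buchsbaum--Eisenbud theorem \cite{BE}. In every case we
obtain polynomials $F_j(x,s)$ of the degrees in the tables.

The $A$-semistable locus of $\Spec R$ is a $T$-torsor over $X$
\cite[Proposition 2.9]{HK}. This gives the first of the following two facts.
The second holds because the $e_i$ are effective on $X$.
\begin{itemize}
\item[(F)] If $A$ lies in the cone spanned by the degrees of the nonzero
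coordinates of a point of $\Spec R$, then these degrees generate $\Lambda$.
\item[(P)] A nonempty sum of degrees of variables has a positive entry.
\end{itemize}

\smallskip
\noindent\textbf{Step 1: non-elementary degrees.}
Suppose that $N=(N_i)$ is the degree of some $s_a$ and is not elementary.
Write $A=(\alpha_i)$. Let $\mu=\max N_i/\alpha_i$, which is positive by (P),
and let $I$ be the set of indices attaining the maximum. Then
\[
A=\mu^{-1}N+\sum_{j\notin I}c_je_j\quad\text{with all }c_j>0.
\]
Fix any nonzero vector $\sigma$ of values for the $s_a$ of degree $N$. Keep
the $m_j$ variables $x$ of degree $e_j$ for $j\notin I$, and set all other
variables to zero. Each $F_j$ becomes a multihomogeneous form $\bar F_j$ on
$\Pi=\prod_{j\notin I}\pr^{m_j-1}$. If $\bar F_j\neq 0$, its degree $d$ in
$\sigma$ is determined by
\begin{equation}\label{power}
dN_i=(\deg F_j)_i\quad\text{for all }i\in I.
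\end{equation}

Suppose that the relations have a common zero on $\Pi$. Then (F) gives
$I=\{i\}$ and $N_i=1$, and so $N_j<\alpha_j/\alpha_i$ for $j\neq i$. As $N$
is not elementary, the core is A1 or B12.

In A1 we get $i\neq 1$ and $N_1=1$. A line in the factor $\pr^{m_1-1}$ of
$\Pi$ defines a rational curve $C\subset X$ with $e_1\cdot C=1$ and
$N\cdot C=e_j\cdot C=0$ for $j\neq 1,i$. Then $e_i\cdot C=-1$ and
$A\cdot C=1$, a contradiction. In B12 we get $N=(1,1)$, and $R$ is a
polynomial ring. This is the pair (c).

From now on the relations have no common zero on $\Pi$.

\smallskip
\noindent\underline{Pfaffian cores.}
Either $I=\{1,2\}$, or $I=\{i\}$ and $N_i\geq 2$. The entries have degree
$e_1$ or $e_2$, so \eqref{power} forces $d=0$. The relations on $\Pi$ are
therefore those of $S$. They vanish at the origin if $I=\{1,2\}$, and on the
image of $Z\to\Pi$ otherwise. This is a contradiction.

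\smallskip
\noindent\underline{No $\bar F_j$ is a nonzero form of degree zero.}
Then some factor of $\Pi$ has dimension less than the number $c$ of
equations. By the tables, this happens only for $r=2$, in B2 with $I=\{2\}$
and in B7 with $I=\{1\}$. So $k=1$.

In B2, the forms $\bar F_1,\bar F_2$ are coprime on $\pr^1$, and
\eqref{power} gives $N=(-m,2)$ with $m\geq 1$. Hence $F_j=q_j+sg_j$, and
eliminating $s$ gives the pair (a).

In B7, write $u,y,t$ for the variables of degrees $(1,0),(0,1),(-1,1)$. By
\eqref{power}, $F_1$ contains $sy^m$ and $N=(2,-m)$ with $m\geq 1$. Applying
(P) to $N+2\deg t$ gives $m=1$. So
$F_1=q(u)+s(\lambda y+t\ell(u)+\lambda'st^2)$ with $\lambda\neq 0$, and after
changing $y$ we have $F_1=q(u)+sy$. Thus $R$ is the extended Rees algebra of
the ideal $(z,q)\subset\C[u,z]$, where $z=st$. This is the pair (b).

\smallskip
\noindent\underline{Some $\bar F_j$ is a nonzero form of degree zero.}
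Then $\deg F_j=dN$. Suppose that the core is weighted. Then $N$ is a positive
multiple of the degree of a non-elementary variable $w$. In B13 and B14, set
one variable $x$ of degree $e_1$ equal to $1$. The polynomial $F_1$ has a
zero other than the origin on the plane spanned by $\sigma$ and the $w$-axis.
This point is semistable. The degrees of its nonzero coordinates lie in
$\Z e_1+\Z\deg w$ for B13 and B14, and in $\Z\deg w$ for B15. These are
proper subgroups of $\Lambda$, contradicting (F).

So the core is ordinary. By the tables, $d\geq 2$ would make $N$ elementary.
Hence $d=1$.

\smallskip
\noindent\textbf{Step 2: elimination.}
Leave aside the pairs (a)--(c). By Step 1, non-elementary degrees $N$ of the
$s_a$ occur only for ordinary cores. For each such $N$, the linear map
$\sigma\mapsto(\bar F_j)_{\deg F_j=N}$ is injective. After a linear change
among equations of equal degree, each non-elementary $s_a$ therefore has its
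own equation $F_{j(a)}=G_a-s_a$. Here $G_a$ involves only variables of
smaller degree for the positive grading. Eliminate these $s_a$ in increasing
order of degree, and let $J$ be the set of the $j(a)$. Then $R$ is generated
by $x$ and the elementary $s_a$, subject to the equations indexed by the
complement of $J$. The eliminated components of $D$ are the divisors
$\{G_a=0\}$. Modulo the remaining $s_a$, these equations and the $G_a$
present $S$.

\smallskip
\noindent\textbf{Step 3: triangularity.}
Draw an arrow $i\to j$ if some variable of level $i$ has a negative $j$-th
entry. A directed cycle would give variables whose degrees have a sum without
positive entry, contrary to (P). So the elementary degrees form a triangular
family, and $(X,D)$ is an extension.
\end{proof}

\subsection{Proof of Theorem \ref{mukai}}

By Theorem \ref{pic} we have $\rho(Z)\geq\rho$, and the pseudoindex
$\iota_Z$ of $Z$ is at least $\iota$. Theorem \ref{GM} gives
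\[
n-k=\dim Z\geq\rho(Z)(\iota_Z-1)\geq\rho(\iota-1).
\]
The ``if'' parts now follow from Proposition \ref{exist}. Assume that
$\dim Z\leq\rho(\iota-1)+1$. By Proposition \ref{recover}, it suffices to
show that $(Z,\Pic(X))$ is a core in Table \ref{tabA}.

If $\rho(Z)=\rho$ and $\iota_Z=\iota$, this follows from Theorems \ref{pic}
and \ref{GM}; when $\dim Z=\rho(\iota-1)$ we are in this case and get A0. If
$\iota_Z>\iota$, then $\rho=1$ and $Z=\pr^\iota$. By Theorem \ref{pic}, $A$
is then divisible by $\iota+1$, which is absurd. There remains the case
$\iota=2$ and $Z=(\pr^1)^{\rho+1}$. Let $\ell_0,\dots,\ell_\rho$ be the
rulings of $Z$. We claim that two of them are numerically equivalent in $X$.
Since $\Pic(X)$ is saturated of corank one, the claim gives the core A2.

To prove the claim, replace $X$ by a minimal stratum of Picard number $\rho$.
Then every other stratum has Picard group $\Pic(Z)$. By Proposition
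\ref{recover} for A0, each $D_a$ is a generalized Bott tower whose cone of
curves is spanned by the $\ell_i$.

There is an $a$ such that every $\ell_i$ with $D_a\cdot\ell_i>0$ is free in
$X$. This is clear for $k=1$. Let $k\geq 2$. Proposition \ref{recover},
applied to the strata of dimension $\dim Z+1$, shows that all $D_b|_Z$ are
elementary. They form a triangular family: otherwise, as in Step 3 above,
some $-D_I\neq 0$ would be effective on $Z$, hence on $X$ by Proposition
\ref{extend}. Take $D_a$ of maximal level $i$. Then $\ell_i$ is the only
ruling with $D_a\cdot\ell_i>0$, and $D_b\cdot\ell_i\geq 0$ for all $b$. So
$\ell_i$ is free.

Let $\pi\colon X\to Y$ be the contraction of an extremal ray $R'$ with
$D_a\cdot R'>0$. Let $W$ be a minimal stratum containing a curve of $R'$.
Suppose that $W\not\subset D_a$. By minimality $D_b\cdot R'\geq 0$ whenever
$D_b\not\supset W$. So the rational curves of $R'$ in $W$ have
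$(-K_W)$-degree at least three. By Wi\'sniewski's inequality (see
\cite[Theorem 2.29]{F1}), $\pi|_W$ has a fiber of dimension at least two.
This fiber meets $D_a$ in at least a curve, contradicting minimality.

Hence $R'$ contains a curve of $D_a$, and therefore a ruling, which is free.
So $\pi$ is of fiber type, and $D_a\to Y$ is surjective. Its fibers are
connected, because $R^1\pi_*\sO_X(-D_a)=0$ by Kawamata--Viehweg vanishing. As
$\rho(Y)=\rho(D_a)-2$, the ray $R'$ contains two rulings. Both have
$A$-degree two, which proves the claim.\qed

\subsection{Proof of Main Theorem \ref{main}}

In case (1) we have $n\leq\rho(X)(r-1)+k+1$, and Theorem \ref{mukai} applies
since $\iota\geq r$. In cases (2) and (3), $Z$ has dimension $2r$, Picard
number at least two, and index divisible by $r$. The index equals $r$ by the
Kobayashi--Ochiai theorem. If $\rho(Z)=2$, then $\Pic(X)=\Pic(Z)$, and we
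conclude by Theorem \ref{middle} and Proposition \ref{recover}. By Theorem
\ref{pic} this covers case (2).

There remains case (3) with $D=(\pr^1)^4$ or $D=\pr^1\times\pr(\sE)$. Write
$A=2L$. Let $\pi\colon X\to Y$ contract an extremal ray on which $D$ is
positive, so that $\rho(Y)=1$. We use \cite[Lemma 2.31, Proposition
2.32]{F1}. The ray has length at least three, and $D\to\pi(D)$ is a
contraction. If every nontrivial fiber meets $D$ in dimension two, then $\pi$
is one of the following:
\begin{itemize}
\item the blowing up of a smooth variety along a smooth center;
\item a quadric bundle, with $D$ a relative hyperplane section;
\item a $\pr^3$-bundle, with $D$ of relative degree one or two; in degree
two, $X=\pr(\pi_*\sO_D(L))$.
\end{itemize}

\smallskip
\noindent\textbf{Birational type.}
By Wi\'sniewski's inequality the nontrivial fibers have dimension at least
three, so $\pi|_D$ is a nontrivial birational contraction. It must be
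$\pr^1\times\Bl_y\pr^3\to\pr^1\times\pr^3$. Then $Y$ is smooth and contains
$\pr^1\times\pr^3$ as an ample divisor. This contradicts the Lefschetz
theorem.

\smallskip
\noindent\textbf{Fiber type.}
Now $Y$ is a contraction of $D$ of Picard number one, so it is $\pr^1$,
$\pr^2$ or $\pr^3$.

\underline{The case $Y=\pr^1$.}
The fivefold $X\setminus D$ is a union of two affine open sets, so its
homology vanishes in degrees above six. By duality $H^j(X,D;\Z)=0$ for
$j\leq 3$. Hence $\rho(D)=\rho(X)$, a contradiction.

\underline{The case $Y=\pr^3$.}
Here $D=\pr^1\times\Bl_y\pr^3$. Let $F=\pr^1\times\pr^2$ be its fiber over
$y$. The normal bundle of $F$ in $X$ is an extension of an ample line bundle
by $\sO(0,-1)$. It has $H^1=0$ and $H^0\neq 0$, so $F$ moves in $X$. The
deformations of $F$ are contracted by $\pi$ and meet $D$ in dimension at
least two, so they lie over $y$. Thus $\pi^{-1}(y)$ contains a divisor. This
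divisor is trivial on the ray, so it is the pullback of a divisor on $\pr^3$,
which is absurd.

\underline{The case $Y=\pr^2$.}
Here $D=\pr^1\times\pr(\sE)$, all fibers of $\pi|_D$ are smooth quadric
surfaces, and $\pi_*\sO_D(L)=\sE\oplus\sE$. If $\pi$ is a $\pr^3$-bundle, we
get the pair (d). Otherwise $L\sim D+mH$ for some $m$, and $X$ is a relative
quadric in $\pr(\sF)$, where $\sF=\pi_*\sO_X(L)$ fits into
\[
0\to\sO(m)\to\sF\to\sE\oplus\sE\to 0 .
\]
The quadratic form defining $X$ restricts to the nondegenerate form $\theta$
on the subbundle $(\sE\oplus\sE)^\vee\subset\sF^\vee$. The orthogonal
complement splits the sequence, and the form becomes $\theta+s^2g$ with
$\deg g=2m-3$. Since $X$ is smooth, $g$ is nonzero and defines a smooth
curve. This is the pair (e), and the proof is complete.\qed

\end{document}
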